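\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ts}{T^1S}
\newcommand{\tx}{T^1X}
\newcommand{\ps}{\mu^{ps}}
\newcommand{\E}{\mathcal E}
\newcommand{\Hb}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the equidistribution of horocycles\\
on a geometrically finite surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Schapira's equidistribution theorems for the horocycles
of a geometrically finite surface, under her hypotheses, in constant or variable
negative curvature. The only dynamical input is the mixing of the geodesic flow.
Neither the classification of invariant measures nor a non-divergence theorem
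is used.
\end{abstract}

\section*{Introduction}

The aim of this note is to deduce the equidistribution of the horocycles of a
geometrically finite surface directly from the mixing of its geodesic flow.
All surfaces are complete and non-elementary.

On a compact hyperbolic surface, the Liouville measure describes the
distribution of every orbit of the horocycle flow $(h^s)$ (Furstenberg
\cite{Fu}). In finite area this remains true of the non-periodic orbits
(Dani--Smillie \cite{DS}). On a geometrically finite surface of infinite area,
its role is taken by an infinite measure $m$, the Burger--Roblin measure, and
one looks at ratios of integrals. After a first result of Burger \cite{Bu} for
certain convex-cocompact surfaces, Schapira \cite{Sch} proved the following.

\medskip\noindent
{\bf Theorem \ref{hyp}.} {\em Let $S$ be a geometrically finite hyperbolic
surface, and let $u\in\ts$ be non-wandering and non-periodic for the horocycle
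flow. If $\varphi,\psi\in C_c(\ts)$ and $\int\varphi\,dm\ne0$, then
$$
\lim_{t\to+\infty}
\frac{\int_{-t}^t\psi(h^su)\,ds}{\int_{-t}^t\varphi(h^su)\,ds}
=\frac{\int\psi\,dm}{\int\varphi\,dm}.
$$}

She obtained it from a statement in variable curvature. There the orbit segments
become balls $B^+(u,r)$ of the strong unstable leaf of $u$, and $ds$ is replaced
by the conditional measure $\ps$ of the Patterson--Sullivan probability $m_{PS}$.
The cusps are subject to a growth condition (\ref{growth}), which always holds in
constant curvature.

\medskip\noindent
{\bf Theorem \ref{PS}} (Schapira). {\em Let $S$ be a geometrically finite
surface of curvature at most $-1$ satisfying (\ref{growth}). If the backward
endpoint of $u\in\ts$ is a radial limit point, then $\ps(B^+(u,r))\to\infty$ as
$r\to+\infty$, and for all $\psi\in C_c(\ts)$,
$$
\lim_{r\to+\infty}\frac1{\ps(B^+(u,r))}\int_{B^+(u,r)}\psi\,d\ps
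=\int\psi\,dm_{PS}.
$$}

We prove both theorems, as well as her ratio theorem for general systems of
measures on the leaves (Theorem \ref{haar}).

The proof in \cite{Sch} identifies the weak limits of these averages. It rests on
two substantial results: Roblin's classification of the transverse invariant
measures \cite{Ro}, and a non-divergence theorem, to which the separate paper
\cite{Sch-shadow} is devoted. In constant curvature, Maucourant and Schapira
\cite{MS} made the normalisation in the ratio theorem explicit, and Mohammadi and
Oh \cite{MO} treated all dimensions, by combining a uniform form of mixing with a
control of the mass in the cusps. Rates were obtained by Edwards \cite{Ed} from
harmonic analysis, and by Tamam and Warren \cite{TW} from exponential mixing and
quantitative non-divergence.

Our argument looks at a single vector, $g^{-\log r}u$. If it lies in a fixed
compact set, then $B^+(u,r)$ is the image of a bounded arc under the geodesic
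flow, and mixing applies. If it lies deep in a cusp, we cut $B^+(u,r)$ along the
translates $p^kF$ of a fundamental domain of the parabolic group of \emph{that
cusp}. Each piece is again the image of a bounded arc, and the $k$-th piece has
mass comparable to $|k|^{-a}$, with $a>1$, up to a common factor. Mixing applies
to all the pieces except those forming a tail of the series $\sum|k|^{-a}$. No
other cusp excursion has to be examined.

Several ingredients are borrowed. The first case is the classical renormalisation
argument, used for convex-cocompact surfaces in \cite{Sch} (following
\cite{EP}), and along return times in \cite{Sch-short}. Lemma \ref{arc} is
Margulis' thickening argument \cite{Ma}, in a form close to Babillot's
\cite{Ba}. Cutting the boundary into parabolic translates is the usual way of
estimating the Patterson measure near a cusp \cite{Su,SV,DOP,Sch-shadow}. In
finite area, our second case is akin to the approximation of an orbit by pieces of
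closed horocycles, as in Str\"ombergsson \cite{St} and Sarnak--Ubis \cite{SU}.
Section \ref{s3} streamlines an argument of \cite{Sch}. What we have not found in
the literature is the use of this one decomposition to pass from mixing to all
radii (Section \ref{s22}), which makes both measure classification and
non-divergence unnecessary.

Section \ref{s1} fixes notation and states the results we quote. Theorem
\ref{PS} is proved in Section \ref{s2}. Section \ref{s3} deals with other
measures on the leaves, and Section \ref{s4} with the horocycle flow.

\section{Preliminaries}\label{s1}

\subsection{Geometrically finite surfaces of negative curvature}

Let $S=\Gamma\backslash X$ be a surface of curvature at most $-1$, with universal
cover $X$, and fix $o\in X$. We write $\pi$ for the base point map, $(g^t)$ for
the geodesic flow, and $v^\pm$ for the endpoints of $v\in\tx$ in the circle
$\partial X$. Functions on $\ts$ are regarded as $\Gamma$-invariant functions on
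$\tx$.

The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$. The Gromov
product $(x|y)=\frac12(d(o,x)+d(o,y)-d(x,y))$ extends continuously to
$X\cup\partial X$, and is infinite only on the diagonal of $\partial X$. For
$x\in X$ and $\xi\in\partial X$,
\begin{equation}\label{gromov}
\beta_\xi(x,o)=d(o,x)-2(\xi|x).
\end{equation}
The function $\rho(\xi,\eta)=e^{-(\xi|\eta)}$ is a distance on $\partial X$
\cite{Bo}. It is at most $1$, and equals $1$ when $o$ lies on the geodesic
$(\xi\eta)$.

We assume that $S$ is \emph{geometrically finite}: the limit set $\Lambda$ is the
disjoint union of the set $\Lambda_R$ of radial points and the set $\Lambda_P$ of
parabolic points. Let $\Omega$, $\E$, $\E_R$ be the sets of vectors, in $\tx$ or
$\ts$, defined respectively by $v^\pm\in\Lambda$, by $v^-\in\Lambda$, and by
$v^-\in\Lambda_R$. We use the decomposition into a compact part and cusps
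\cite{Bow,Ro}:
\begin{itemize}
\item[(A)] There is a $\Gamma$-invariant family of disjoint open horoballs,
centred at the parabolic points and forming finitely many orbits, such that the
part of $\pi(\Omega)$ outside these horoballs is compact modulo $\Gamma$.
\end{itemize}

The stabiliser $\Pi$ of a parabolic point $\zeta$ acts freely and properly on each
horocycle centred at $\zeta$. Such a horocycle is a line, which the geodesics
issued from $\zeta$ identify with $\partial X\setminus\{\zeta\}$. Hence
$\Pi=\langle p\rangle$ is infinite cyclic, and acts on these lines as a cocompact
group of translations. Let $\delta$ and $\delta_\Pi$ be the critical exponents of
$\Gamma$ and $\Pi$. The hypothesis of \cite{Sch}, in force from now on, is that
for each such $\Pi$ there is $D\ge1$ with
\begin{equation}\label{growth}
D^{-1}e^{\delta_\Pi T}\le\#\{k\in\Z:\ d(o,p^ko)\le T\}\le De^{\delta_\Pi T}
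\qquad(T\ge0).
\end{equation}

\begin{lem}\label{log}
We have $\delta_\Pi>0$, and $d(o,p^ko)=\delta_\Pi^{-1}\log|k|+O(1)$ for $k\neq0$.
\end{lem}

\begin{proof}
Put $d_k=d(o,p^ko)=d_{-k}$. For $0<k<l$, the points $o,p^ko,p^lo,p^{k+l}o$ lie in
this order on the boundary of a horoball, which is convex. So the segments
$[o,p^lo]$ and $[p^ko,p^{k+l}o]$ meet, and the triangle inequality at a common
point gives $2d_k\le2d_l$. Thus $(d_k)_{k\ge0}$ is non-decreasing. Applying
(\ref{growth}) with $T=d_k$, and with $T<d_k$ tending to $d_k$, we get
$k/D\le e^{\delta_\Pi d_k}\le2Dk$ for $k\geq1$.
\end{proof}

\subsection{The horocyclic foliation}

We write $v\in\tx$ as $(\xi,\eta,\tau)=(v^-,v^+,\beta_{v^-}(\pi v,o))$, and call
$\tau$ the \emph{level} of $v$. In these coordinates,
$$
g^t(\xi,\eta,\tau)=(\xi,\eta,\tau+t),\qquad
\gamma(\xi,\eta,\tau)=\big(\gamma\xi,\gamma\eta,\tau+\beta_\xi(o,\gamma^{-1}o)\big).
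$$
The strong unstable horocycles, or \emph{leaves}, are obtained by fixing the
\emph{centre} $\xi$ and the level $\tau$. The coordinate $\eta$ identifies such a
leaf $H^+$ with the line $\partial X\setminus\{\xi\}$. An \emph{arc} is a
relatively compact interval of a leaf, so it has the form
$\{\xi\}\times J\times\{\tau\}$. Leaves with radial centre inject in $\ts$, so
integrals along them can be computed in $\tx$.

Let $\nu$ be the Patterson measure seen from $o$. It defines measures on the
leaves, a measure on the space of leaves, and their product:
\begin{equation}\label{measures}
d\ps=\frac{e^{\delta\tau}\,d\nu(\eta)}{\rho(\xi,\eta)^{2\delta}},\qquad
d\mu=e^{-\delta\tau}\,d\nu(\xi)\,d\tau,\qquad
d\widetilde m_{PS}=\frac{d\nu(\xi)\,d\nu(\eta)\,d\tau}{\rho(\xi,\eta)^{2\delta}}.
\end{equation}
All three are $\Gamma$-invariant, and $\widetilde m_{PS}$ induces the
Patterson--Sullivan measure $m_{PS}$ on $\ts$. These are the measures of
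\cite{Sch}, since $\beta_\eta(o,\pi v)=\tau+2(\xi|\eta)$. Apart from (A), we quote
the following two facts, which are also among the preliminaries of \cite{Sch}.
\begin{itemize}
\item[(B)] (Dal'bo--Otal--Peign\'e \cite{DOP}; see \cite{Ro} for unpinched
curvature.) Under (\ref{growth}), $\delta_\Pi<\delta$ for every parabolic
stabiliser $\Pi$, the measure $\nu$ has support $\Lambda$ and no atoms, and
$m_{PS}$ is finite.
\item[(C)] (Babillot \cite{Ba}; see also \cite{Ro}.) The finite measure $m_{PS}$
is mixing for $(g^t)$. This requires the length spectrum to be non-arithmetic,
which is always the case for surfaces \cite{Da}.
\end{itemize}
We scale $\nu$ so that $m_{PS}$ is a probability.

Each leaf carries the Hamenst\"adt distance \cite{HP},
$d_{H^+}(v,v')=\lim_{t\to+\infty}e^{\frac12d(\pi g^tv,\pi g^tv')-t}$, whose balls
are denoted by $B^+(v,r)$. It is $\Gamma$-invariant and is multiplied by $e^t$
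under $g^t$. In coordinates, for any choice of $o$,
\begin{equation}\label{ham}
d_{H^+}\big((\xi,\eta,\tau),(\xi,\eta',\tau)\big)
=\frac{e^\tau\rho(\eta,\eta')}{\rho(\xi,\eta)\,\rho(\xi,\eta')}.
\end{equation}
\emph{Balls are arcs.} They are relatively compact by (\ref{ham}). Moreover, let
$v,v',v''$ lie in this order on a leaf with centre $\xi$, with forward endpoints
$\eta,\eta',\eta''$. The geodesics $(\xi\eta')$ and $(\eta\eta'')$ cross, and
taking $o$ at the crossing point gives
$d_{H^+}(v,v')\le e^\tau/\rho(\xi,\eta)\le d_{H^+}(v,v'')$.

\section{Equidistribution towards the Patterson--Sullivan measure}\label{s2}

\begin{theo}\label{PS}
Let $S$ be a geometrically finite surface of curvature at most $-1$ satisfying
(\ref{growth}), and let $u\in\E_R$. Then $\ps(B^+(u,r))\to\infty$ as
$r\to+\infty$, and for all $\psi\in C_c(\ts)$,
$$
\lim_{r\to+\infty}\frac1{\ps(B^+(u,r))}\int_{B^+(u,r)}\psi\,d\ps
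=\int\psi\,dm_{PS}.
$$
\end{theo}

Fix $\psi$ and put $f=\psi-\int\psi\,dm_{PS}$. Call a sequence of arcs $(I_n)$
\emph{good} if
$$
\ps(I_n)\to\infty\qquad\text{and}\qquad\int_{I_n}f\,d\ps=o\big(\ps(I_n)\big).
$$
Replacing $I_n$ by $\gamma_nI_n$, with $\gamma_n\in\Gamma$, does not affect this
property. It suffices to show that, whenever $t_n\to+\infty$, the sequence
$I_n=B^+(u,e^{t_n})$ has a good subsequence. Choose $u'\in\Omega$ on the leaf of
$u$. For large $n$,
\begin{equation}\label{sandwich}
B^+(u',\tfrac12e^{t_n})\subset I_n\subset B^+(u',2e^{t_n}).
\end{equation}
After extraction, either $g^{-t_n}u'$ stays in a compact subset of $\ts$, or it
leaves every compact subset. The two cases are treated in turn.

\subsection{The compact case}\label{s21}

Mixing is used only in the following lemma.

\begin{lem}\label{arc}
For $\kappa>0$, let $\eps_\kappa(\tau)$ be the supremum of
$e^{-\delta\tau}\big|\int_If\,d\ps\big|$ over all arcs
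$I=\{\xi\}\times J\times\{\tau\}$ with $\xi\in\Lambda$ and $\rho(\xi,J)\ge\kappa$.
Then $\eps_\kappa(\tau)\to0$ as $\tau\to+\infty$.
\end{lem}

\begin{proof}
Take a sequence of such arcs, with data $\xi_n$, $J_n$ and $\tau_n\to+\infty$. We
may assume that $\xi_n\to\xi\in\Lambda$, and that the endpoints of $J_n$ converge
to those of a compact interval $J\subset\partial X\setminus\{\xi\}$, possibly a
point. As $f$ is bounded and $\nu$ has no atoms, it is enough to prove that
$$
A_n=\int_Jf(\xi_n,\eta,\tau_n)\,d\omega(\eta)\longrightarrow0,
\qquad\text{where }d\omega(\eta)=\rho(\xi,\eta)^{-2\delta}d\nu(\eta).
$$
The function $f$ is uniformly continuous for the $\Gamma$-invariant distance
$d(\pi v,\pi v')+d(\pi g^1v,\pi g^1v')$ on $\tx$. By convexity, this distance does
not increase under $g^t$, $t\ge0$, when $v^+=v'^+$. So, given $\eps>0$, there are
$\sigma>0$ and a compact neighbourhood $U$ of $\xi$, disjoint from $J$, such that
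for large $n$
$$
|f(\xi',\eta,s+\tau_n)-f(\xi_n,\eta,\tau_n)|\le\eps
\qquad\text{for all }(\xi',\eta,s)\in U\times J\times[0,\sigma].
$$
Since $\nu(U)>0$, we can average over $(\xi',s)$, and $A_n$ is within
$\eps\,\omega(J)$ of
$$
\frac1{\sigma\nu(U)}\int_{U\times J\times[0,\sigma]}
f(\xi',\eta,s+\tau_n)\,d\nu(\xi')\,d\omega(\eta)\,ds.
$$
This equals $\int\phi\cdot(f\circ g^{\tau_n})\,d\widetilde m_{PS}$, for a bounded
function $\phi$ with compact support that does not depend on $n$. It is therefore
the correlation on $\ts$ of $\sum_\gamma\phi\circ\gamma$ with $f\circ g^{\tau_n}$,
and it tends to $0$ by (C).
\end{proof}

Suppose now that $g^{-t_n}u'$ stays in a compact subset of $\ts$. After
extraction, there are $\gamma_n\in\Gamma$ such that
$\gamma_ng^{-t_n}u'=(\xi_n,\eta_n,\tau_n)$ converges to some
$(\xi,\eta,\tau)\in\Omega$. Write
$\gamma_nI_n=\{\xi_n\}\times J_n\times\{\tau_n+t_n\}$. By (\ref{ham}) and
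(\ref{sandwich}), for large $n$ the interval $J_n$ contains a fixed neighbourhood
$V$ of $\eta$, and there is a constant $C$ such that
$\rho(\eta_n,\eta')\le C\rho(\xi_n,\eta')$ for all $\eta'\in J_n$. The latter gives
$\rho(\xi_n,J_n)\ge\rho(\xi_n,\eta_n)/(1+C)\ge\kappa$ for some fixed $\kappa>0$.
Hence
$$
\ps(I_n)\ge\nu(V)\,e^{\delta(\tau_n+t_n)},\qquad
\Big|\int_{I_n}f\,d\ps\Big|\le\eps_\kappa(\tau_n+t_n)\,e^{\delta(\tau_n+t_n)}.
$$
As $\eta\in\Lambda$, we have $\nu(V)>0$, and $(I_n)$ is good.

This proves the theorem when $S$ is convex-cocompact. In that case $u=u'\in\Omega$
may be allowed to depend on $n$, so the convergence is uniform on $\Omega$.

\subsection{The case of a cusp}\label{s22}

Let $\zeta$ be a parabolic point, with stabiliser $\Pi=\langle p\rangle$. Choose a
half-open interval $F$ whose translates $F_k=p^kF$ partition
$\partial X\setminus\{\zeta\}$. Then $\zeta\notin\overline F$, and $\nu(F)>0$ by
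(B). There is $\kappa>0$ such that
\begin{equation}\label{kappa}
\rho(F_k,F)\ge\kappa\qquad\text{for }|k|\ge2,
\end{equation}
because $F_{-1}\cup F_0\cup F_1$ is a neighbourhood of $\overline F$.

Consider a leaf with centre $\xi\in F\cap\Lambda$ and level $\tau$. Its $k$-th
\emph{piece} $P_k$ is the set of its vectors with forward endpoint in $F_k$. For
$k\ne0$,
\begin{equation}\label{piece}
p^{-k}P_k=\{p^{-k}\xi\}\times F\times\{\ell_k\},\qquad
\text{where }\ell_k=\tau+\beta_\xi(o,p^ko).
\end{equation}
We call $\ell_k$ the \emph{height} of $P_k$. The next proposition says that one
high piece is enough.

\begin{prop}\label{cusp}
Let $(I_n)$ be a sequence of arcs, on leaves centred in $F\cap\Lambda$. Assume
that $I_n$ does not meet the pieces $P_{-1},P_0,P_1$ of its leaf, and that it
contains a piece whose height tends to $+\infty$ with $n$. Then $(I_n)$ is good.
\end{prop}

We first explain how it applies.

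\begin{proof}[End of the proof of Theorem \ref{PS}]
Suppose that $g^{-t_n}u'$ leaves every compact subset of $\ts$. By (A), after
extraction there are a horoball $\Hb$ of the family and elements
$\gamma_n\in\Gamma$ such that $x_n=\pi(\gamma_ng^{-t_n}u')\in\Hb$. Let $\zeta$ be
the centre of $\Hb$, and take $p$ and $F$ as above. As $\partial\Hb$ is compact
modulo $\Pi$, we have $d(x_n,\partial\Hb)\to\infty$. Write
$u_n=\gamma_nu'=(\xi_n,\eta_n,\tau_n)$. The radial point $\xi_n$ differs from
$\zeta$, so, multiplying $\gamma_n$ by a power of $p$, we may assume that
$\xi_n\in F$. We check the two hypotheses of Proposition \ref{cusp} for the arcs
$\gamma_nI_n$, with $n$ large.

\smallskip
\emph{The arc avoids $P_{-1},P_0,P_1$.} Since $x_n$ goes deeper and deeper into
$\Hb$, it tends to $\zeta\notin\overline F$, so $(\xi_n|x_n)$ is bounded. By
(\ref{gromov}),
\begin{equation}\label{deep}
\tau_n-t_n=\beta_{\xi_n}(x_n,o)\longrightarrow+\infty.
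\end{equation}
As $x_n$ lies on $(\xi_n\eta_n)$, we have
$(\xi_n|x_n)+(\eta_n|x_n)=d(o,x_n)+(\xi_n|\eta_n)\to\infty$, and therefore
$\eta_n\to\zeta$. By (\ref{ham}) and (\ref{sandwich}), the forward endpoints of
$\gamma_nI_n$ are within $2e^{t_n-\tau_n}$ of $\eta_n$. So they tend uniformly to
$\zeta$, and eventually avoid $F_{-1}\cup F_0\cup F_1$.

\smallskip
\emph{The arc contains a high piece.} The ray $(\pi g^{-s}u')_{s\ge0}$ does not
end at a parabolic point, so it cannot remain forever in one horoball of (A).
These horoballs being open and disjoint, the ray lies outside all of them at
arbitrarily large times. Let $s_n$ be the last such time before $t_n$. Then
$$
s_n\to+\infty,\qquad\pi g^{-s_n}u_n\in\partial\Hb,\qquad
t_n-s_n\ge d(x_n,\partial\Hb)\to+\infty.
$$
Choose $j=j(n)$ so that $w_n=p^{-j}g^{-s_n}u_n$ stays in a compact subset of
$\tx$. The level of $w_n$ is $\ell_j-s_n$, hence
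$$
\ell_j=s_n+O(1)\longrightarrow+\infty.
$$
Moreover $d(o,p^jo)\ge\tau_n-\ell_j\ge\tau_n-t_n-O(1)$, so $|j|\ge2$ for large $n$
by (\ref{deep}). The arc $p^{-j}g^{-s_n}P_j$ lies on the leaf of $w_n$, whose
centre is in $F_{-j}$, and its forward endpoints are in $F$. By (\ref{ham}) and
(\ref{kappa}), it is contained in $B^+(w_n,C)$, with $C$ independent of $n$.
Therefore, for large $n$,
$$
P_j\subset B^+(u_n,Ce^{s_n})\subset B^+(u_n,\tfrac12e^{t_n})\subset\gamma_nI_n.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{cusp}]
The constants implied by $O$, $\lesssim$ and $\asymp$ below depend only on
$\Gamma$, $o$ and $F$. Put $a=\delta/\delta_\Pi$; by (B), $a>1$. The products
$(\xi|p^ko)$ are bounded for $\xi\in F$ and $k\in\Z$, because
$p^ko\to\zeta\notin\overline F$. So (\ref{gromov}) and Lemma \ref{log} give the
heights of the pieces, and then (\ref{measures}), (\ref{kappa}) and (\ref{piece})
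give their masses:
\begin{equation}\label{mass}
\ell_k=\tau-\delta_\Pi^{-1}\log|k|+O(1),\qquad
\ps(P_k)\asymp e^{\delta\ell_k}\asymp e^{\delta\tau}|k|^{-a}\qquad(|k|\ge2).
\end{equation}
Along the leaf, these pieces come in the order
$$
P_2,\ P_3,\ P_4,\ \dots,\ (\xi,\zeta,\tau),\ \dots,\ P_{-4},\ P_{-3},\ P_{-2},
$$
and the single vector $(\xi,\zeta,\tau)$ has measure zero.

Let $I=I_n$, and let $P_j\subset I$ be the high piece. By symmetry we may assume
$j>0$. Already $\ps(I)\gtrsim e^{\delta\ell_j}\to\infty$. Let $K$ be the set of
indices $k$ such that $P_k$ meets $I$. At most two of these pieces are not
contained in $I$. Each of them has a neighbour, on the side of $P_j$, which is
contained in $I$, and which has comparable mass by (\ref{mass}). Thus
\begin{equation}\label{sum}
\sum_{k\in K}e^{\delta\ell_k}\lesssim\ps(I).
\end{equation}
Fix $L\ge2$, and split $K$ according to whether $|k|\le Lj$ or $|k|>Lj$.

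If $|k|\le Lj$, then $\ell_k\ge\ell_j-\delta_\Pi^{-1}\log L-O(1)$, which tends to
$+\infty$ with $n$. By (\ref{kappa}) and (\ref{piece}), Lemma \ref{arc} applies to
the arc $p^{-k}(I\cap P_k)$ and gives
$$
\Big|\int_{I\cap P_k}f\,d\ps\Big|\le\eps_\kappa(\ell_k)\,e^{\delta\ell_k}.
$$
By (\ref{sum}), these pieces contribute $o(\ps(I))$ to $\int_If\,d\ps$.

If some $k\in K$ satisfies $|k|>Lj$, then, whatever the sign of $k$, the arc $I$
contains $P_j,P_{j+1},\dots,P_{2j}$. Hence $\ps(I)\gtrsim e^{\delta\tau}j^{1-a}$,
and
$$
\sum_{|k|>Lj}\ps(P_k)\lesssim e^{\delta\tau}(Lj)^{1-a}\lesssim L^{1-a}\,\ps(I).
$$
Altogether,
$$
\limsup_{n\to\infty}\frac1{\ps(I_n)}\Big|\int_{I_n}f\,d\ps\Big|
\lesssim L^{1-a}\|f\|_\infty,
$$
and we let $L$ tend to infinity.
\end{proof}

\section{Equidistribution for other measures on the leaves}\label{s3}

By a \emph{Haar system} we mean a $\Gamma$-invariant family
$\alpha=(\alpha_{\xi,\tau})$ of Radon measures on the leaves such that
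$(\xi,\tau)\mapsto\int\phi\,d\alpha_{\xi,\tau}$ is continuous for every
$\phi\in C_c(\tx)$. In \cite{Sch} one asks instead that, in every relatively
compact flow box, the mass of the plaques vary continuously. This implies our
condition, as one sees by approximating $\phi$ uniformly by step functions along
the plaques. Let $\mu\circ\alpha$ be the measure on $\ts$ induced by
$\int\alpha_{\xi,\tau}\,d\mu(\xi,\tau)$. For instance, $\mu\circ\ps=m_{PS}$.

\begin{theo}\label{haar}
Let $S$ and $u$ be as in Theorem \ref{PS}, and let $\alpha$ be a Haar system. For
all $\psi\in C_c(\ts)$,
$$
\lim_{r\to+\infty}\frac1{\ps(B^+(u,r))}\int_{B^+(u,r)}\psi\,d\alpha
=\int\psi\,d(\mu\circ\alpha).
$$
Consequently, if $\varphi\in C_c(\ts)$ and $\int\varphi\,d(\mu\circ\alpha)\neq0$,
then
$$
\lim_{r\to+\infty}
\frac{\int_{B^+(u,r)}\psi\,d\alpha}{\int_{B^+(u,r)}\varphi\,d\alpha}
=\frac{\int\psi\,d(\mu\circ\alpha)}{\int\varphi\,d(\mu\circ\alpha)}.
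$$
\end{theo}

The assumption made in \cite{Sch} that each $\alpha_{\xi,\tau}$ has full support
is not needed.

\begin{proof}
Every vector of $\tx$ is interior to a box $Q=U\times J\times[b,c]$, where $U,J$
are disjoint compact intervals of $\partial X$ and $\nu(J)>0$: take for $J$ the
complement of a small open interval around the backward endpoint. Using a
partition of unity, we may assume that $\psi=\sum_\gamma\phi\circ\gamma$, with
$\phi$ continuous and supported in such a box. Choose $\chi\in C(\partial X)$
supported in $J$, with $\int\chi\,d\nu=1$, and set
$$
\phi'(\xi,\eta,\tau)=\chi(\eta)\,e^{-\delta\tau}\rho(\xi,\eta)^{2\delta}
\int\phi\,d\alpha_{\xi,\tau},\qquad\psi'=\sum_\gamma\phi'\circ\gamma.
$$
Then $\phi'$ is continuous and supported in $Q$, and
$\int\phi'\,d\ps=\int\phi\,d\alpha$ on every leaf. Integrating against $\mu$ gives
$\int\psi'\,dm_{PS}=\int\psi\,d(\mu\circ\alpha)$.

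For any arc $I$,
$$
\int_I\psi\,d\alpha-\int_I\psi'\,d\ps
=\sum_{\gamma\in\Gamma}
\Big(\int_{\gamma I}\phi\,d\alpha-\int_{\gamma I}\phi'\,d\ps\Big).
$$
The terms of this sum are uniformly bounded. If $\gamma I$ has no endpoint in $Q$,
then it either contains or misses the intersection of its leaf with $Q$, and the
corresponding term vanishes. So at most
$2\,\#\{\gamma:\gamma Q\cap Q\ne\emptyset\}$ terms are non-zero, and the sum is
bounded independently of $I$. Take $I=B^+(u,r)$, divide by $\ps(I)\to\infty$, and
apply Theorem \ref{PS} to $\psi'$.
\end{proof}

\section{Constant curvature: the horocycle flow}\label{s4}

Let $S$ be a geometrically finite hyperbolic surface, and let $(h^s)$ be the
horocycle flow, which moves vectors at unit speed along the leaves. The measures
$ds$ form a Haar system $\lambda$, and $m=\mu\circ\lambda$ is the Burger--Roblin
measure. The non-wandering set of $(h^s)$ is $\E$ (see \cite{Da,Sch}), and the
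vectors of $\E\setminus\E_R$ are periodic.

\begin{theo}\label{hyp}
Let $u\in\ts$ be non-wandering and non-periodic for the horocycle flow. If
$\varphi,\psi\in C_c(\ts)$ and $\int\varphi\,dm\ne0$, then
$$
\lim_{t\to+\infty}
\frac{\int_{-t}^t\psi(h^su)\,ds}{\int_{-t}^t\varphi(h^su)\,ds}
=\frac{\int\psi\,dm}{\int\varphi\,dm}.
$$
\end{theo}

\begin{proof}
In the upper half-plane, $2\sinh\big(\frac12d(iy,x+iy)\big)=|x|/y$. Placing a
parabolic point at $\infty$, we get $d(o,p^ko)=2\log|k|+O(1)$ for $k\ne0$, so
(\ref{growth}) holds with $\delta_\Pi=\frac12$. Placing $u^-$ at $\infty$, we get
$2\sinh\big(\frac12d(\pi g^tu,\pi g^th^su)\big)=|s|e^t$, so
$d_{H^+}(u,h^su)=|s|$. Hence $B^+(u,t)=\{h^su:|s|<t\}$. Since $u\in\E_R$, Theorem
\ref{haar} applies with $\alpha=\lambda$.
\end{proof}

\end{document}
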